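\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\arraystretch}{1.4}

\title[The two chromatic filtrations of the stable stems]
{\textbf{Periodic families and the two chromatic \\ filtrations of the stable stems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-local stable homotopy groups of spheres have a geometric chromatic filtration, defined by the finite localizations $L_n^f$, and an algebraic one, defined by the $E(n)$-localizations $L_n$. The telescope conjecture would have implied that they agree. Burklund, Hahn, Levy and Schlank disproved the conjecture, but this does not by itself decide whether the filtrations agree. In this paper, we show that for $p\geq 5$ they differ at every stage $n\geq 2$. We produce $v_2$-periodic families in $\pi_*\bS$ all of whose members are non-zero in $L_2^f\bS$, although for each $n$ only finitely many members are non-zero in $L_n\bS$. At every height, for large primes, we also produce such families in the monochromatic layer of the sphere and in the homotopy of generalized Moore spectra.
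\end{abstract}

\maketitle

\section{Introduction}

Chromatic homotopy theory sorts the $p$-local stable stems $\pi_*\bS$ into periodic families, one layer for each height. Ravenel \cite[\S 2.5, \S 7.5]{Rav92} described two ways of doing the sorting. They are the \emph{geometric} and \emph{algebraic} chromatic filtrations
\begin{equation*}
\F_n^f:=\ker\bigl(\pi_*\bS\to\pi_*L_n^f\bS\bigr)
\quad\subseteq\quad
\F_n:=\ker\bigl(\pi_*\bS\to\pi_*L_n\bS\bigr).
\end{equation*}
The two play different roles:

\begin{itemize}
\item The geometric filtration records how elements are built. An element lies in $\F_n^f$ exactly when it factors through a finite spectrum of type greater than $n$. The layer $\F_{n-1}^f/\F_n^f$ consists of the $v_n$-periodic elements.
\item The algebraic filtration records how elements are detected. Its layers can be approached through the chromatic spectral sequence \cite{MRW77} and the cohomology of the Morava stabilizer groups.
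\item An equality $\F_n^f=\F_n$ would say that these algebraic methods see every element of $\pi_*\bS$ which is periodic of height at most $n$.
\end{itemize}

The equality follows from the telescope conjecture $L_n^f\simeq L_n$ of \cite{Rav84}, and this consequence was a motivation for the conjecture (see \cite[\S 3]{Bar19}). The conjecture holds for $n\leq 1$. Burklund, Hahn, Levy and Schlank \cite{BHLS23} proved that it fails for all $n\geq 2$, at all primes.

\bigskip

Their theorem does not say that an element of $\pi_*\bS$ is responsible. There are two obstacles. First, a map such as $\pi_*L_2^f\bS\to\pi_*L_2\bS$ can fail to be an isomorphism and still be injective. Injectivity is not preserved by cofiber sequences, so the thick subcategory theorem cannot transfer a counterexample from another finite spectrum to the sphere. Second, a class in $\pi_*L_2^f\bS$ need not come from $\pi_*\bS$. It becomes the image of a stable homotopy class after multiplication by a large power of $v_2$ on a finite complex, but the product may then be zero on the sphere.

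\bigskip

For certain spectra of height $n$, the conjectures in \cite{Rav95,MRS01,BBBCX21} predict a large kernel on homotopy groups. In \cite[\S 1.5]{BHLS23}, joint work with Carmeli and Yanovski is announced which will show that every telescope of height at least $2$ has an infinitely generated homotopy group, and that the ranks of the stable stems grow on average. The first statement would give a non-zero kernel for finite spectra of type $n$. Neither statement compares the two filtrations of $\pi_*\bS$, and we use neither.

\bigskip

Let $q:=2p-2$. In this paper, we show that the two filtrations are different for $p\geq 5$. Our main tool is a comparison of degrees modulo $q$. The homotopy of the algebraic monochromatic layer $M_n$ misses some residue classes when $p$ is large. The fiber of $M_n^f\to M_n$ is $\BP$-acyclic, and we show that it therefore misses none.

\bigskip

In Section~\ref{overviewsection}, we collect the results from chromatic homotopy theory that we need.

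\bigskip

In Section~\ref{familiessection}, we study \emph{persistent} families, which are $v_n$-periodic families all of whose members are non-zero. Persistence is what overcomes the second obstacle. The main result of that section is the following:

\begin{theorem}(\ref{acyclicthm})
Let $Z$ be a non-zero spectrum which is $L_n^f$-local, $L_{n-1}^f$-acyclic and $\BP$-acyclic. Then $\pi_*Z$ contains a persistent $v_n$-periodic family in every residue class of degrees modulo $q$.
\end{theorem}

In Section~\ref{filtrationsection}, we apply this to the sphere. We say that a spectrum $T$ is \emph{dominated by $\BP$} if $\BP\otimes Z\simeq 0$ implies $T\otimes Z\simeq 0$. Examples are all $\BP$-module spectra, all $E(m)$-local spectra, and all spectra built from these by cofiber sequences.

\begin{theorem}(\ref{spherethm})
Let $p\geq 5$ and let $r$ be an integer. There is a finite spectrum $W$ of type $2$ with a $v_2$-self map $v$ of degree $d$, and there are maps $\tilde y:\bS^k\to W$ and $\epsilon:W\to\bS$ with $k\equiv r\pmod q$, such that for every $N\geq 0$ the element
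\begin{equation*}
x_N:=\epsilon\circ v^N\circ\tilde y\in\pi_{k+Nd}\bS
\end{equation*}
has order $p$, is zero in $L_1\bS$, and is non-zero in $L_2^f\bS$.

If $r\not\equiv -3,-4,-5,-6\pmod q$, the family can be chosen with the following further property. For every map $\bS\to T$ with $T$ dominated by $\BP$, all but finitely many $x_N$ are zero in $\pi_*T$.
\end{theorem}

This answers the question about the filtrations. They do not even agree up to reindexing:

\begin{theorem}(\ref{filtrationthm})
Let $p\geq 5$. For every $n\geq 2$ we have $\F_n\not\subseteq\F_2^f$, and in particular $\F_n^f\neq\F_n$. For infinitely many $m$, the layer $\F_{m-1}/\F_m$ contains a non-zero class with no representative in $\F_2^f$.
\end{theorem}

The same method works at higher heights for the monochromatic layer of the sphere and for generalized Moore spectra:

\begin{theorem}(\ref{layercor}, \ref{moorecor})
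Let $n\geq 2$. If $2p-2>n^2+1$, the kernel of $\pi_*M_n^f\to\pi_*M_n$ contains a persistent $v_n$-periodic family. If $2p-2>n^2+n$ and $V$ is a generalized Moore spectrum of type $n$, the geometric and algebraic chromatic filtrations of $\pi_*V$ differ at every stage $m\geq n$.
\end{theorem}

We do not treat the primes $2$ and $3$, and the proofs do not identify the stem in which a family begins. For $n\geq 3$ we do not show that our $v_n$-periodic families are non-zero in $\pi_*\bS$; see Remark~\ref{limitsremark}. Appendix~\ref{appendix} tabulates the primes and residue classes that are covered.

\subsection{Acknowledgements}
The existence of our families rests on the theorem of \cite{BHLS23}. Using the dimensions of cells to restrict Atiyah--Hirzebruch differentials, as in Proposition~\ref{stepprop}, is a standard device; it is how one shows that a ring spectrum with even homotopy is complex orientable. Passing from a finite complex to the sphere one cell at a time is also classical, and Burklund \cite[\S 7]{Bur22} relates the size of telescopic homotopy groups to that of the stable stems. The picture of periodic families whose Adams--Novikov filtration grows without bound is due to Ravenel \cite{Rav95}.

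\section{Overview of Chromatic Localizations}
\label{overviewsection}

This section contains known results. Throughout the paper $p$ is an odd prime, $q=2p-2$, and all spectra are $p$-local. Congruences are modulo $q$. We often write $f$ for a map of the form $f\otimes 1$ or $1\otimes f$, and we omit suspensions from the notation for self maps.

\begin{theorem}\cite{HS98}.
\label{HSthm}
Let $n\geq 1$, and let $W,W'$ be finite spectra of type $n$.
\begin{enumerate}
\item $W$ has a $v_n$-self map $v:\Sigma^dW\to W$, where $d$ is a positive multiple of $q$.
\item If $v,v'$ are $v_n$-self maps of $W,W'$ and $f:W\to W'$ is any map, there are $a,b>0$ with $a|v|=b|v'|$ and $f v^a\simeq (v')^b f$. In particular, two $v_n$-self maps of $W$ have homotopic powers.
\end{enumerate}
\end{theorem}

We only use self maps whose degree is a positive multiple of $q$. Let $L_n$ be localization at the Johnson--Wilson theory $E(n)$. Let $L_n^f$ be the finite localization away from the finite spectra of type greater than $n$. There are natural maps $L_n^f\to L_n$ and $L_n^f\to L_{n-1}^f$, and every $L_n$-local spectrum is $L_n^f$-local.

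\begin{theorem}
\label{localizationthm}
The following statements hold:
\begin{enumerate}
\item \cite[Thm. 7.5.6]{Rav92}, \cite{Mil92,MS95,Rav93}. The functors $L_n$ and $L_n^f$ are smashing. If $W$ has type $n$ and $v$ is a $v_n$-self map, then $L_{n-1}^fW\simeq 0$ and $L_n^fW\simeq W[v^{-1}]$.
\item \cite{Rav93,Hov95}. The map $\BP\otimes L_n^f\bS\to\BP\otimes L_n\bS$ is an equivalence.
\item \cite[Props. 4.22, 7.10]{HSt99}. For $n\geq1$ there is a sequence $W_1\to W_2\to\cdots$ of Spanier--Whitehead duals of generalized Moore spectra of type $n$, with compatible maps $\epsilon_i:W_i\to\bS$, whose colimit $C$ is the fiber of $\bS\to L_{n-1}^f\bS$.
\item \cite{Mil81,Bou79}, \cite[Thm. 8.10]{Rav84}. We have $L_1^f\simeq L_1$. For $k>0$, the map $\pi_k\bS\to\pi_kL_1\bS$ is surjective, and $\pi_kL_1\bS=0$ unless $k\equiv-1$.
\item \cite[Thm. 7.5.7, \S 8.6]{Rav92}. For each $k$, the map $\pi_k\bS\to\pi_kL_m\bS$ is injective for all large $m$.
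\end{enumerate}
\end{theorem}

A generalized Moore spectrum $V$ of type $n$ has $\BP_*V\cong\BP_*/(p^{a_0},\ldots,v_{n-1}^{a_{n-1}})$. Its cells lie in dimensions congruent to $0,1,\ldots,n$, and its top cell is in a dimension congruent to $n$. Its dual has the same $\BP$-homology, shifted down by the dimension of the top cell. Hence
\begin{equation}
\label{BPWeq}
\BP_kW_i=0\quad\text{unless }k\equiv -n.
\end{equation}

\begin{definition}
Fix $n$, and let $C=\colim_i W_i$ be as in Theorem~\ref{localizationthm}(3). Put $M_n^f:=C\otimes L_n^f\bS$ and $M_n:=C\otimes L_n\bS$. Define $A_n$ by the fiber sequence
\begin{equation*}
A_n\to M_n^f\to M_n.
\end{equation*}
\end{definition}

The spectra $M_n^f$ and $M_n$ are the usual monochromatic layers of the sphere. In particular there is a fiber sequence $M_n^f\to L_n^f\bS\to L_{n-1}^f\bS$. By Theorem~\ref{localizationthm}(2), $\BP\otimes A_n\simeq 0$.

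\begin{theorem}\cite[Theorem A]{BHLS23}.
\label{BHLSthm}
For $n\geq 2$, the categories of $T(n)$-local and of $K(n)$-local spectra are different. Here $T(n)$ is the telescope of a $v_n$-self map of any finite spectrum of type $n$.
\end{theorem}

\begin{corollary}
\label{nonzerocor}
If $n\geq 2$ and $X$ is a finite spectrum of type at most $n$, then $A_n\otimes X\not\simeq 0$.
\end{corollary}

\begin{proof}
The spectrum $W=W_1\otimes X$ has type $n$, and $A_n\otimes W$ is the fiber of the map $W[v^{-1}]\to L_nW$. If $A_n\otimes X\simeq 0$, this map is an equivalence. The Bousfield class of $L_nW\simeq L_n\bS\otimes W$ is that of $E(n)\otimes W$, which is that of $K(n)$. So $T(n)$ and $K(n)$ would be Bousfield equivalent, contrary to Theorem~\ref{BHLSthm}.
\end{proof}

The last input is the sparseness of the algebraic layer.

\begin{definition}
A finite spectrum has \emph{width at most $w$} if it has a cell structure in which the dimension of every cell is congruent to one of $0,1,\ldots,w$.
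\end{definition}

\begin{proposition}
\label{sparseprop}
Suppose that $p-1>n$ and that $X$ has width at most $w$. Then $\pi_k(M_n\otimes X)=0$ unless $k$ is congruent to an integer in $[-n^2-n,\,w-n]$.
\end{proposition}

\begin{proof}
The $E(n)$-based Adams spectral sequence
\begin{equation*}
\Ext^{s,t}_{E(n)_*E(n)}\bigl(E(n)_*,E(n)_*W_i\bigr)\Longrightarrow\pi_{t-s}L_nW_i
\end{equation*}
converges strongly \cite[Thm. 5.3]{HSa99}. By \eqref{BPWeq}, its $E_2$-page is zero unless $t\equiv-n$. The comodule $E(n)_*W_i$ has a finite filtration by shifts of $E(n)_*/I_n$. Since $p-1$ does not divide $n$, Morava's vanishing theorem (\cite[Thm. 6.2.10]{Rav86}, \cite[\S 5]{HSa99}) shows that the $E_2$-page is zero for $s>n^2$. So $\pi_kL_nW_i=0$ unless $k\equiv-n-s$ with $0\leq s\leq n^2$. The same holds for $M_n\simeq\colim_iL_nW_i$. The general case follows by induction on the cells of $X$.
\end{proof}

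\section{Persistent Periodic Families}
\label{familiessection}

In this section we fix $n\geq 1$ and the sequence $W_i$. We call a spectrum $Z$ \emph{monochromatic} if it is $L_n^f$-local and $L_{n-1}^fZ\simeq0$. Monochromatic spectra are closed under fibers and under tensoring with any spectrum. The spectra $M_n^f$, $M_n$ and $A_n$ are examples.

\bigskip

We use two properties of a monochromatic $Z$. Since $L_{n-1}^fZ\simeq 0$, the maps $\epsilon_i$ induce an isomorphism
\begin{equation}
\label{colimeq}
\colim_i\pi_*(W_i\otimes Z)\xrightarrow{\ \cong\ }\pi_*Z.
\end{equation}
Since $Z$ is $L_n^f$-local, a $v_n$-self map of a type $n$ spectrum $F$ acts invertibly on $Z\otimes F$.

\subsection{Families and subfamilies}

\begin{definition}
Let $Z$ be monochromatic. A \emph{family} in $Z$ is a triple $(i,v,y)$, where $v$ is a $v_n$-self map of $W_i$ and $y\in\pi_t(W_i\otimes Z)$. We call $y$ its \emph{generator} and $t$ its \emph{degree}. Its \emph{members} are the elements
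\begin{equation*}
y_N:=\epsilon_i(v^Ny)\in\pi_{t+N|v|}Z,\qquad N\geq 0.
\end{equation*}
The family is \emph{persistent} if $y_N\neq 0$ for every $N\geq 0$.
\end{definition}

All members have degree congruent to $t$. A map $f:Z\to Z'$ sends $(i,v,y)$ to the family $(i,v,fy)$, whose members are the $f(y_N)$. So a family is persistent if its image under some map is persistent.

\begin{definition}
Let $(i,v,y)$ be a family, let $N_0\geq 0$, and let $\iota:W_i\to W_j$ be the structure map for some $j\geq i$. By Theorem~\ref{HSthm}, there is a $v_n$-self map $v'$ of $W_j$ and an $a>0$ with $v'\iota\simeq\iota v^a$. We call $(j,v',\iota v^{N_0}y)$ a \emph{subfamily} of $(i,v,y)$.
\end{definition}

The $N$th member of this subfamily is $y_{N_0+aN}$. Hence a subfamily of a persistent family is persistent, and its degree lies in the same residue class.

\bigskip

The next lemma says that the vanishing of one member forces the vanishing of a whole subfamily.

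\begin{lemma}
\label{dichotomylemma}
Let $f:Z\to Z'$ be a map of monochromatic spectra and let $(i,v,y)$ be a family in $Z$. If $(i,v,fy)$ is not persistent, then $(i,v,y)$ has a subfamily whose generator is sent to zero by $f$.
\end{lemma}

\begin{proof}
Choose $N_0$ with $f(y_{N_0})=0$. Then $f(v^{N_0}y)\in\pi_*(W_i\otimes Z')$ is zero in the colimit \eqref{colimeq} for $Z'$. So it is zero in $\pi_*(W_j\otimes Z')$ for some $j\geq i$. Take a subfamily with this $j$ and this $N_0$.
\end{proof}

\begin{lemma}
\label{orderlemma}
If $(i,v,y)$ is persistent, then for some $b\geq 0$ the family $(i,v,p^by)$ has a persistent subfamily whose generator has order $p$.
\end{lemma}

\begin{proof}
The identity map of $W_i$ has finite order. So there is a largest $b$ for which $(i,v,p^by)$ is persistent. Apply Lemma~\ref{dichotomylemma} to this family and the map $p:Z\to Z$. The resulting subfamily is persistent, so its generator is non-zero, and this generator is killed by $p$.
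\end{proof}

\subsection{Removing cells}

\begin{lemma}
\label{celllemma}
Let $Z$ be monochromatic, and let $F$ be a finite spectrum with cells in dimensions $e_1,\ldots,e_l$. Suppose that $Z\otimes F$ has a persistent family of degree $t$. Then $Z$ has a persistent family of degree congruent to $t-e_s$ for some $s$.
\end{lemma}

\begin{proof}
We induct on $l$, the case $l=1$ being clear. Number the cells in order of attachment, so that there is a cofiber sequence
\begin{equation*}
F'\xrightarrow{\ g\ }F\xrightarrow{\ f\ }\bS^{e_l}
\end{equation*}
in which $F'$ has cells in dimensions $e_1,\ldots,e_{l-1}$. Let $(i,v,y)$ be the given family. If $(i,v,fy)$ is persistent, it is a persistent family of degree $t-e_l$ in $Z$, and we are done.

\bigskip

Otherwise Lemma~\ref{dichotomylemma} gives a subfamily $(j,v',y')$ with $fy'=0$. By exactness, $y'=gy''$ for some $y''\in\pi_*(W_j\otimes Z\otimes F')$. The family $(j,v',y'')$ in $Z\otimes F'$ is persistent, because $g$ sends it to the persistent family $(j,v',y')$. Its degree is congruent to $t$, so the inductive hypothesis applies.
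\end{proof}

\begin{proposition}
\label{existenceprop}
Every non-zero monochromatic spectrum $Z$ has a persistent family.
\end{proposition}

\begin{proof}
By \eqref{colimeq}, there is a finite spectrum $F$ of type $n$ and a non-zero class $z\in\pi_t(Z\otimes F)$. By \eqref{colimeq} for $Z\otimes F$, we have $z=\epsilon_i(y)$ for some $y\in\pi_t(W_i\otimes Z\otimes F)$.

\bigskip

Let $v$ and $u$ be $v_n$-self maps of $W_i$ and $F$. Both $v\otimes 1$ and $1\otimes u$ are $v_n$-self maps of $W_i\otimes F$. By Theorem~\ref{HSthm}, after replacing $v$ and $u$ with powers we may assume that $v\otimes 1\simeq 1\otimes u$. The members of $(i,v,y)$ are then
\begin{equation*}
\epsilon_i(v^Ny)=\epsilon_i(u^Ny)=u^Nz.
\end{equation*}
These are non-zero, since $u$ acts invertibly on $Z\otimes F$. So $Z\otimes F$ has a persistent family, and Lemma~\ref{celllemma} gives one in $Z$.
\end{proof}

\subsection{Changing the residue class}

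We now use the cell structure of $\BP$.

\begin{proposition}
\label{stepprop}
Let $(i,v,y)$ be a persistent family of degree $t$ in a monochromatic spectrum $Z$. Suppose that $y$ has Hurewicz image zero in $\BP_t(W_i\otimes Z)$. Then $Z$ has a persistent family of degree congruent to $t+1$.
\end{proposition}

\begin{proof}
The spectrum $\BP$ has a cell structure of finite type with a single $0$-cell and with all cells in dimensions divisible by $q$. The class $y$ is zero in $\pi_t(W_i\otimes Z\otimes B)$ for some finite skeleton $B$ of $\BP$. Consider the cofiber sequence
\begin{equation*}
\bS\to B\to B/\bS\xrightarrow{\ \partial\ }\bS^1.
\end{equation*}
By exactness, $y=\partial y'$ for some $y'\in\pi_{t+1}(W_i\otimes Z\otimes B/\bS)$. The family $(i,v,y')$ in $Z\otimes B/\bS$ is persistent, because $\partial$ sends its members to those of $(i,v,y)$. The cells of $B/\bS$ have dimensions divisible by $q$, so Lemma~\ref{celllemma} finishes the proof.
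\end{proof}

\begin{theorem}
\label{acyclicthm}
Let $Z$ be a non-zero monochromatic spectrum with $\BP\otimes Z\simeq 0$. For every integer $r$, there is a persistent family in $Z$ of degree congruent to $r$.
\end{theorem}

\begin{proof}
Proposition~\ref{existenceprop} gives a persistent family in some degree. The hypothesis of Proposition~\ref{stepprop} holds for every persistent family in $Z$. Applying that proposition $q-1$ times reaches every residue class.
\end{proof}

\begin{remark}
Compare this with the Brown--Comenetz dual of the sphere, which is $\BP$-acyclic but not monochromatic. Its homotopy meets every residue class modulo $q$, as the duals of the classes $\beta_1^j$ and $\alpha_1\beta_1^j$ for $0\leq j\leq p-2$ show. The point of Theorem~\ref{acyclicthm} is that in the monochromatic case we obtain whole arithmetic progressions of non-zero classes. This allows us to discard the members of low degree, which may fail to lift to a finite spectrum.
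\end{remark}

\section{The Two Chromatic Filtrations}
\label{filtrationsection}

In this section, $n\geq 2$ and $X$ is a finite spectrum of type at most $n$. We first find families in $M_n^f\otimes X$ and then lift them to $\pi_*X$.

\subsection{Families in the monochromatic layer}

\begin{definition}
A family $(i,v,y)$ in $M_n^f\otimes X$ is \emph{exotic} if $y$ maps to zero in $\pi_*(W_i\otimes M_n\otimes X)$. Equivalently, $y$ comes from $\pi_*(W_i\otimes A_n\otimes X)$.
\end{definition}

Subfamilies and multiples of exotic families are exotic. The members of an exotic family lie in the kernel of $\pi_*(M_n^f\otimes X)\to\pi_*(M_n\otimes X)$.

\begin{lemma}
\label{hurewiczlemma}
Let $(i,v,y)$ be exotic, and let $\bS\to T$ be a map with $T$ dominated by $\BP$. Then $y$ maps to zero in $\pi_*(T\otimes W_i\otimes M_n^f\otimes X)$.
\end{lemma}

\begin{proof}
The image of $y$ comes from $T\otimes W_i\otimes A_n\otimes X$. This spectrum is zero because $\BP\otimes A_n\simeq 0$.
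\end{proof}

\begin{theorem}
\label{layerthm}
Suppose that $X$ has width at most $w$, where $0\leq w\leq q-n^2-2$. For every integer $r$ with
\begin{equation*}
w-n\leq r\leq q-n^2-n-1,
\end{equation*}
there is a persistent exotic family in $M_n^f\otimes X$ of degree congruent to $r$. Its generator can be taken to have order $p$.
\end{theorem}

\begin{proof}
The bound on $w$ gives $p-1\geq(n^2+2)/2>n$. So Proposition~\ref{sparseprop} applies, and it shows that
\begin{equation}
\label{vacanteq}
\pi_k(M_n\otimes X)=0\quad\text{if }k\equiv r'\text{ with }w-n+1\leq r'\leq q-n^2-n-1.
\end{equation}
The bound on $w$ also says that this range of $r'$ is not empty. We induct on $r$.

\bigskip

Let $r=w-n$. The spectrum $A_n\otimes X$ is monochromatic and $\BP$-acyclic, and it is non-zero by Corollary~\ref{nonzerocor}. By Theorem~\ref{acyclicthm}, it has a persistent family of degree congruent to $w-n$. For $k\equiv w-n$, the first group in the exact sequence
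\begin{equation*}
\pi_{k+1}(M_n\otimes X)\to\pi_k(A_n\otimes X)\to\pi_k(M_n^f\otimes X)
\end{equation*}
is zero by \eqref{vacanteq}. So the image of the family in $M_n^f\otimes X$ is persistent, and it is exotic by construction.

\bigskip

Now suppose that we have a persistent exotic family of degree congruent to $r$, where $w-n\leq r<q-n^2-n-1$. By Lemma~\ref{hurewiczlemma} with $T=\BP$ and Proposition~\ref{stepprop}, $M_n^f\otimes X$ has a persistent family of degree congruent to $r+1$. Its members map to zero in $M_n\otimes X$ by \eqref{vacanteq}. By Lemma~\ref{dichotomylemma}, it has an exotic subfamily. This completes the induction. The last claim follows from Lemma~\ref{orderlemma}.
\end{proof}

\begin{corollary}
\label{layercor}
Suppose that $2p-2>n^2+1$. For every integer $r$, there is a persistent family in $M_n^f$ of degree congruent to $r$, with generator of order $p$. It can be taken to be exotic unless $r\equiv-n-s$ with $1\leq s\leq n^2$.
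\end{corollary}

\begin{proof}
Theorem~\ref{layerthm} with $X=\bS$ and $w=0$ gives exotic families for $-n\leq r\leq q-n^2-n-1$. It remains to treat $q-n^2-n\leq r\leq q-n-1$.

\bigskip

We have $W_i\otimes M_n^f\simeq W_i[v^{-1}]$. So by \eqref{BPWeq}, $\BP_t(W_i\otimes M_n^f)=0$ unless $t\equiv -n$. Hence Proposition~\ref{stepprop} applies to every persistent family in $M_n^f$ whose degree is not congruent to $-n$. No integer in $[q-n^2-n-1,\,q-n-2]$ is congruent to $-n$. Starting from the family in degree $q-n^2-n-1$, we therefore obtain the remaining $n^2$ residue classes one at a time. Finally, apply Lemma~\ref{orderlemma}.
\end{proof}

\subsection{Lifting to finite spectra}

\begin{proposition}
\label{liftprop}
Let $(i,v,y)$ be a family in $M_n^f\otimes X$ with $py=0$. There is an $N_0\geq0$ and a class $\tilde y\in\pi_*(W_i\otimes X)$ such that the elements $x_N:=\epsilon_i(v^N\tilde y)\in\pi_*X$, for $N\geq 0$, satisfy the following:
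\begin{enumerate}
\item $px_N=0$, and $x_N$ is zero in $L_{n-1}^fX$.
\item $x_N$ and $y_{N_0+N}$ have the same image in $\pi_*L_n^fX$.
\item Suppose that the family is exotic, and let $\bS\to T$ be a map with $T$ dominated by $\BP$. Then $x_N$ is zero in $\pi_*(T\otimes X)$ for all large $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{localizationthm}(1), there are equivalences
\begin{equation*}
W_i\otimes M_n^f\otimes X\simeq W_i\otimes L_n^f\bS\otimes X\simeq W_i[v^{-1}]\otimes X,
\end{equation*}
compatible with $v$. So for some $N_0$, the class $v^{N_0}y$ is the image of a class $\tilde y\in\pi_*(W_i\otimes X)$. The class $p\tilde y$ is zero after inverting $v$. Multiplying $\tilde y$ by a power of $v$ and increasing $N_0$ accordingly, we may assume that $p\tilde y=0$.

\bigskip

Statement (1) now holds because $x_N$ factors through $W_i\otimes X$, which is $L_{n-1}^f$-acyclic. Statement (2) follows by applying $\epsilon_i$ to the common image of $v^N\tilde y$ and $v^{N_0+N}y$ in $\pi_*(W_i\otimes L_n^f\bS\otimes X)$.

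\bigskip

For (3), Lemma~\ref{hurewiczlemma} shows that $\tilde y$ is zero in
\begin{equation*}
\pi_*(T\otimes W_i[v^{-1}]\otimes X)\cong v^{-1}\pi_*(T\otimes W_i\otimes X).
\end{equation*}
Thus $v^N\tilde y$ is zero in $\pi_*(T\otimes W_i\otimes X)$ for all large $N$. Applying $\epsilon_i$ gives the claim.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{spherethm}
Let $p\geq 5$ and let $r$ be an integer. There is a finite spectrum $W$ of type $2$ with a $v_2$-self map $v$, and there are maps $\tilde y:\bS^k\to W$ and $\epsilon:W\to\bS$ with $k\equiv r$, such that every $x_N=\epsilon\circ v^N\circ\tilde y$ with $N\geq0$ has order $p$, is zero in $L_1\bS$, and is non-zero in $L_2^f\bS$.

If $r\not\equiv-3,-4,-5,-6$, the family can be chosen so that, for every map $\bS\to T$ with $T$ dominated by $\BP$, all but finitely many $x_N$ are zero in $\pi_*T$.
\end{theorem}

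\begin{proof}
Take $n=2$. Since $2p-2\geq 8$, Corollary~\ref{layercor} gives a persistent family $(i,v,y)$ in $M_2^f$ of degree congruent to $r$, with $py=0$. It is exotic if $r\not\equiv-3,-4,-5,-6$. Passing to a subfamily, we may assume that its degree is positive. Let $W=W_i$ and $\epsilon=\epsilon_i$, and define $\tilde y$ and $x_N$ by Proposition~\ref{liftprop}.

\bigskip

It remains to show that $x_N$ is non-zero in $L_2^f\bS$. For $l\geq 0$, consider the exact sequence
\begin{equation*}
\pi_{l+1}L_2^f\bS\to\pi_{l+1}L_1^f\bS\to\pi_lM_2^f\to\pi_lL_2^f\bS.
\end{equation*}
By Theorem~\ref{localizationthm}(4), the map $\pi_{l+1}\bS\to\pi_{l+1}L_1^f\bS$ is surjective. Hence the first map in the sequence is surjective, and the last is injective. The member $y_{N_0+N}$ is non-zero, so its image in $\pi_*L_2^f\bS$ is non-zero. This image is also the image of $x_N$, by Proposition~\ref{liftprop}(2).
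\end{proof}

The same argument applies to other finite spectra of small width.

\begin{theorem}
\label{finitethm}
Suppose that $X$ has width at most $w$, where $0\leq w\leq q-n^2-2$. Suppose also that $n=2$ or that $X$ has type exactly $n$. Let $w-n+1\leq r\leq q-n^2-n-1$. Then there are elements $x_N\in\pi_*X$ of order $p$, for $N\geq 0$, in an arithmetic progression of degrees congruent to $r$, with the following properties. Every $x_N$ is zero in $L_{n-1}^fX$ and non-zero in $L_n^fX$. For each $m$, all but finitely many $x_N$ are zero in $L_mX$.
\end{theorem}

\begin{proof}
Take the family of Theorem~\ref{layerthm}, pass to a subfamily whose degree exceeds the dimension of $X$, and apply Proposition~\ref{liftprop}. The spectrum $L_m\bS$ is dominated by $\BP$, which gives the last property. As above, it suffices to show that $\pi_{l+1}L_{n-1}^fX=0$ whenever $l\equiv r$ and $l>\dim X$.

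\bigskip

This is clear if $X$ has type $n$. Suppose that $n=2$. By Theorem~\ref{localizationthm}(4) and induction on the cells of $X$, the group $\pi_{l+1}L_1^fX$ is zero unless $l+1$ is congruent to an integer in $[-1,w-1]$. But $l+1$ is congruent to an integer in $[w,q-6]$, and these two ranges are disjoint modulo $q$.
\end{proof}

\begin{corollary}
\label{moorecor}
Suppose that $2p-2>n^2+n$, and let $V$ be a generalized Moore spectrum of type $n$. For every $m\geq n$, there are infinitely many elements of $\pi_*V$ which are zero in $L_mV$ and non-zero in $L_m^fV$.
\end{corollary}

\begin{proof}
The spectrum $V$ has width at most $n$. Both $q$ and $n^2+n$ are even, so $n\leq q-n^2-2$, and Theorem~\ref{finitethm} applies. An element which is non-zero in $L_n^fV$ is non-zero in $L_m^fV$ for $m\geq n$.
\end{proof}

In particular, the map $\pi_*v_2^{-1}V(1)\to\pi_*L_2V(1)$ is not injective for any $p\geq 5$.

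\subsection{Consequences for the stable stems}

For the rest of this section, $p\geq 5$ and $x_N$ is a family as in the second part of Theorem~\ref{spherethm}, for example with $r=0$.

\begin{theorem}
\label{filtrationthm}
The following statements hold:
\begin{enumerate}
\item For every $n\geq 2$, we have $\F_n\not\subseteq\F_2^f$. The quotient $\F_n/\F_n^f$ is non-zero in every sufficiently large stem of an arithmetic progression which does not depend on $n$.
\item The map $\F_1^f/\F_2^f\to\F_1/\F_2$ is not injective.
\item For infinitely many $m$, the layer $\F_{m-1}/\F_m$ contains a non-zero class with no representative in $\F_2^f$. In particular, $\F^f_{m-1}/\F^f_m\to\F_{m-1}/\F_m$ fails to be surjective for infinitely many $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every $x_N$ lies in $\F_1^f$ and not in $\F_2^f$. Taking $T=L_n\bS$ in Theorem~\ref{spherethm}, we see that $x_N\in\F_n$ for all large $N$. Since $\F_n^f\subseteq\F_2^f$ for $n\geq 2$, this proves (1) and (2).

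\bigskip

For (3), fix $m_0\geq 2$ and choose $N$ with $x_N\in\F_{m_0}$. We work in the stem of $x_N$. The coset $x_N+\F_2^f$ does not contain $0$. By Theorem~\ref{localizationthm}(5), $\F_m$ is zero in this stem for large $m$. So there is a largest $m$ such that the coset meets $\F_{m-1}$, and $m>m_0$. Let $x'$ lie in the intersection.

\bigskip

Suppose that $x'-x''\in\F_m$ for some $x''\in\F_2^f$. Then $x'-x''$ lies both in the coset and in $\F_m$, which contradicts the choice of $m$. Hence the class of $x'$ in $\F_{m-1}/\F_m$ has no representative in $\F_2^f$. In particular it is non-zero, and it is not in the image of $\F_{m-1}^f\subseteq\F_2^f$.
\end{proof}

\begin{corollary}
The Adams--Novikov filtration of $x_N$ tends to infinity with $N$.
\end{corollary}

\begin{proof}
Let $\overline{\BP}$ be the fiber of the unit $\bS\to\BP$, and let $T_s$ be the cofiber of $\overline{\BP}^{\otimes s}\to\bS$. An element of $\pi_*\bS$ has filtration at least $s$ exactly when it is zero in $\pi_*T_s$. The spectrum $T_s$ is built from the spectra $\BP\otimes\overline{\BP}^{\otimes j}$ with $j<s$, so it is dominated by $\BP$. Now apply Theorem~\ref{spherethm}.
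\end{proof}

\begin{remark}
Each single $x_N$ is detected in some $L_m\bS$, by Theorem~\ref{localizationthm}(5). So the members of one $v_2$-periodic family are spread over infinitely many layers of the algebraic filtration. No single $E(m)$-local spectrum, such as a homotopy fixed point spectrum of a Morava $E$-theory, has infinitely many of them in its Hurewicz image.
\end{remark}

\begin{remark}
\label{limitsremark}
Our argument has two limits. At $p=2$ and $p=3$, Proposition~\ref{sparseprop} is not available at any height $n\geq 2$ in a form that leaves a residue class empty, and we do not know whether the two filtrations agree. For $n\geq 3$, Corollary~\ref{layercor} and Proposition~\ref{liftprop} give $v_n$-periodic families which are non-zero in $M_n^f$. Their members might, however, lie in the image of $\pi_{*+1}L_{n-1}^f\bS\to\pi_*M_n^f$. We excluded this for $n=2$ using the telescope conjecture at height $1$, which has no analog at greater heights. Theorem~\ref{filtrationthm} does not depend on this point, since it uses only the families of height $2$.
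\end{remark}

\appendix

\section{Tables}
\label{appendix}

In this section, we list the numerical ranges of our results. Table~\ref{residuetable} gives, for the first few primes, the residue classes modulo $q$ to which the second part of Theorem~\ref{spherethm} applies. The first part of that theorem applies to every residue class. Table~\ref{primetable} gives the smallest prime covered at each height by Corollary~\ref{layercor} and by Corollary~\ref{moorecor}. All larger primes are covered as well.

\begin{table}[ht]
\caption{Stems containing families which are eventually zero in each $L_m\bS$}
\label{residuetable}
\begin{tabular}{lll}
\hline
$p$ & $q$ & residues modulo $q$ \\ \hline
$5$ & $8$ & $0,1,6,7$ \\
$7$ & $12$ & $0,\ldots,5,10,11$ \\
$11$ & $20$ & $0,\ldots,13,18,19$ \\
$13$ & $24$ & $0,\ldots,17,22,23$ \\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Smallest prime covered at height $n$}
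\label{primetable}
\begin{tabular}{llllll}
\hline
$n$ & $2$ & $3$ & $4$ & $5$ & $6$ \\ \hline
monochromatic layer $M_n^f$ & $5$ & $7$ & $11$ & $17$ & $23$ \\
generalized Moore spectra of type $n$ & $5$ & $11$ & $13$ & $17$ & $23$ \\
\hline\hline
\end{tabular}
\end{table}

\end{document}
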